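# The radical of ℓ¹(βℕ) and of the bidual of a group algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\ell^1(\beta\mathbb N)$ is not semisimple, and we determine its Jacobson radical, which has square zero. The main step is to find $2^{\mathfrak c}$ minimal idempotent ultrafilters that act identically on the smallest ideal of $\beta\mathbb N$. Non-semisimplicity holds for every infinite cancellative semigroup. The description of the radical holds for all countably infinite groups and all countably infinite cancellative abelian semigroups. We also disprove the conjecture that $\ell^1(\mathbb F_2)^{**}$ is semisimple: for a locally compact group $G$, the algebra $L^1(G)^{**}$ is semisimple only if $G$ is finite. Finally, the two Arens products on $\ell^1(\mathbb F_2)^{**}$ have different radicals.

## 1. Introduction

Let $S$ be a discrete semigroup. Write $\beta S$ for its Stone–Čech semigroup, $S^*=\beta S\setminus S$, and $K(\beta S)$ for the smallest ideal of $\beta S$. The Jacobson radical of an algebra $\mathcal A$ is $J(\mathcal A)$.

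### Previous results

Dales, Strauss, Zelenyuk and Zelenyuk [DSZZ] asked whether $\ell^1(\beta\mathbb N)$ is semisimple and, if not, what its radical is. For countable cancellative abelian $S$, they showed that $f$ is in the radical if and only if it is supported on $K(\beta S)$ and $\delta_p*f*\delta_q=0$ for all $p,q\in K(\beta S)$. They left open whether a non-zero such $f$ exists. They related this to an open question about $\beta\mathbb N$: are there distinct $x,y\in K(\beta\mathbb N)$ with $p+x+q=p+y+q$ for all $p,q\in K(\beta\mathbb N)$?

The corresponding problem for biduals is older. Civin and Yood [CY] showed that $L^1(G)^{**}$ is not semisimple for infinite abelian $G$. Granirer [G] proved the same for all non-discrete locally compact groups and all infinite discrete amenable groups. The discrete non-amenable case remained open, and [DSZZ, §7] records the conjecture that $M(\beta\mathbb F_2)=\ell^1(\mathbb F_2)^{**}$ is semisimple.

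In 2026, White [W2] answered a question of Dales and Lau [DL] by constructing a non-symmetric weight on $\mathbb F_3$ for which the two Arens products have different radicals. He lists as open both the unweighted version of that question and the semisimplicity of $\ell^1(\mathbb F_n)^{**}$; see also [W1, §6].

### New results

**Theorem A.** *Let $S$ be an infinite cancellative semigroup and $K=K(\beta S)$. There is a set $I\subset K$ of $2^{2^{|S|}}$ idempotents, no two in the same minimal left ideal, such that*
$$xq=yq\qquad(x,y\in I,\ q\in K).$$
*The differences $\delta_x-\delta_y$, for $x,y\in I$, lie in the radicals of $\ell^1(\beta S)$, $\ell^1(S^*)$ and $\ell^1(K)$. In particular, $\ell^1(\beta\mathbb N)$ is not semisimple.*

**Theorem B.** *Let $S$ be a countably infinite group or a countably infinite cancellative abelian semigroup, and let $K=K(\beta S)$. Then*
$$J(\ell^1(\beta S))=\{f\in\ell^1(K): f*\delta_q=0\text{ for all }q\in K\}.$$
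*In particular, the product of any two elements of the radical is zero.*

Equivalently, $f$ is in the radical exactly when it is supported on $K$ and $\sum_{x\ni B}f(x)=0$ for every set $B\subset S$ whose indicator function is uniformly recurrent (Remark 4.5).

**Theorem C.**

1. *For every infinite cancellative semigroup $S$ and either Arens product, the radical of $\ell^1(S)^{**}$ has dimension at least $2^{2^{|S|}}$.*
2. *For a locally compact group $G$, the algebra $L^1(G)^{**}$ is semisimple if and only if $G$ is finite.*
3. *If a group $G$ has a countably infinite ICC quotient, then $J(\ell^1(G)^{**},\Box)\ne J(\ell^1(G)^{**},\Diamond)$. This applies to $\mathbb F_n$ for $n\geq2$.*

Here ICC means that every conjugacy class other than that of the identity is infinite.

Theorem A comes from a dynamical result. An *$S$-system* is a non-empty compact Hausdorff space on which $S$ acts by continuous maps. It is *minimal* if every orbit is dense. For a non-empty compact Hausdorff space $A$, the *full shift* $A^S$ carries the action $(s\omega)(t)=\omega(ts)$.

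**Theorem D.** *Let $S$ be an infinite cancellative semigroup, let $\Omega=A^S$, and let $(X_j)$ be any family of minimal $S$-systems. Every closed invariant set $W\subset\Omega\times\prod_jX_j$ that projects onto $\Omega$ contains $\Omega\times\{z\}$ for some $z\in\prod_jX_j$.*

For a group acting on a single minimal system, this is the Bernoulli disjointness theorem of Furstenberg [F] (for $\mathbb Z$) and of Glasner, Tsankov, Weiss and Zucker [GTWZ]. The difficulty in Theorem D is that a product of minimal systems can be far from minimal.

It was known that the map from $\beta G$ to the enveloping semigroup of the universal minimal flow is not injective, by [GW2] for $\mathbb Z$ and [GTWZ] for all infinite groups. Theorem A shows that it is not injective even on the minimal idempotents.

### Sources of the methods

Theorem D is proved by a relative version of Bernshteyn's local-lemma proof of Bernoulli disjointness [B]. A related obstruction is the theorem of Huang, Li and Ye that no non-trivial minimal system is syndetically independent [HLY].

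Section 4.1 uses limits of coboundaries, as in the construction of skew products in [GW1]. Section 4.2 extends the support argument of [DSZZ, §§4–5] to non-abelian groups.

Theorem C uses a known property of minimal idempotents in compact convex semigroups; see Marrakchi [M, Theorem 2.6]. It is the rigidity underlying Hamana's injective envelopes and the Furstenberg boundary, and we include its proof. We do not use [DSZZ, Proposition 7.1], whose proof takes weak\* limits in a variable in which $\Box$ need not be continuous.

## 2. Standard facts

In $\beta S$, the map $p\mapsto pq$ is continuous for every $q\in\beta S$, and $q\mapsto sq$ is continuous for every $s\in S$. A property holds for *$p$-almost all* $s$ if the set where it holds belongs to the ultrafilter $p$.

An action of $S$ on a system extends to $\beta S$ by $pz=\lim_{s\to p}sz$. The map $p\mapsto pz$ is continuous, and $(pq)z=p(qz)$. Minimal left ideals of $\beta S$ are minimal $S$-systems. For these facts and (F1)–(F2), see [HS].

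**(F1)** Let $T$ be a compact right topological semigroup.

- Every left ideal contains a minimal left ideal. The union of the minimal left ideals is the smallest ideal $K(T)$.
- A minimal left ideal $L$ is closed, contains an idempotent, and equals $Tz$ for every $z\in L$. Every idempotent $v\in L$ satisfies $zv=z$ for all $z\in L$.
- If $p,q\in K(T)$, then $pTq$ is a group.
- If a closed subsemigroup $T'$ meets $K(T)$, then $K(T')=T'\cap K(T)$.

**(F2)** If $S$ is infinite and cancellative, then $S^*$ is an ideal, so $K(\beta S)\subset S^*$. A group $G$ acts freely on $\beta G$ by left multiplication.

**(F3)** The radical of an algebra is an ideal containing every one-sided ideal of square zero. In a Banach algebra, its elements are quasinilpotent.

**(F4)** Let $\Gamma$ be a group, let $0\ne\varphi\in\ell^1(\Gamma)$, and put $\tilde\varphi(g)=\overline{\varphi(g^{-1})}$. Then $\tilde\varphi*\varphi$ is not quasinilpotent, since its image in the regular representation is a non-zero positive operator.

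**(F5) Lovász Local Lemma** (see [B, §3]). Let $A_0$ be finite, and give $A_0^S$ the uniform product measure. Consider a family of events, each of probability at most $\eta$ and each determined by a specified finite set of coordinates. Suppose each event shares coordinates with at most $m$ events, itself included. If $\mathrm e\,\eta m<1$, then some point lies in none of the events.

## 3. Proofs of Theorems D and A

In this section $S$ is infinite and cancellative. An equation $ts=z$ has at most one solution $s$. Consequently:

$$\text{if }E\subset S\text{ is finite, }Z\subset S\text{ and }|Z|<|S|,\text{ then }Es\cap Z=\emptyset\text{ for some }s\in S.\tag{1}$$

**Lemma 3.1.** *Let $\mathcal V$ be a finite family of non-empty open subsets of $\Omega=A^S$. There are $d_1,\dots,d_n\in S$ with the following property. For any choice of sets $V_{i,s}\in\mathcal V$, where $1\le i\le n$ and $s\in S$, there is $\omega\in\Omega$ such that*
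$$\text{for every }s\in S\text{ there is }i\le n\text{ with }d_is\,\omega\in V_{i,s}.$$

*Proof.* Choose non-empty finite sets $E\subset S$ and $A_0\subset A$, and patterns $\pi_V\in A_0^E$ for $V\in\mathcal V$, such that $\omega|_E=\pi_V$ implies $\omega\in V$. Put $\theta=1-|A_0|^{-|E|}$, and choose $n$ with
$$\mathrm e\,\theta^n(n|E|)^2<1.$$
By (1), choose $d_1,\dots,d_n$ with the sets $Ed_i$ pairwise disjoint. Let $D$ be the union of these sets.

Given the $V_{i,s}$, let $B_s\subset A_0^S$ be the event that $(d_is\,\omega)|_E\ne\pi_{V_{i,s}}$ for all $i$. It depends on the coordinates $td_is$ with $t\in E$ and $i\le n$. These coordinates are distinct by right cancellation, so $B_s$ has probability $\theta^n$. By left cancellation, $Ds$ meets $Ds'$ for at most $|D|^2=(n|E|)^2$ elements $s'$. By (F5), some $\omega$ avoids every $B_s$. ∎

The next lemma adds one minimal system at a time. The system $Y$ in it need not be minimal, which is what allows an induction.

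**Lemma 3.2.** *Let $Y$ be an $S$-system, let $X$ be a minimal $S$-system, and let $W\subset\Omega\times Y\times X$ be closed and invariant. Suppose that the projection of $W$ to $\Omega\times Y$ contains $\Omega\times\{y_0\}$ for some $y_0$. Then $W\supset\Omega\times\{(y,x)\}$ for some $(y,x)$.*

*Proof.* Suppose not. Then every $(y,x)$ has an open neighbourhood $Q\times O$ such that $V\times Q\times O$ misses $W$ for some non-empty open $V\subset\Omega$.

For fixed $x$, cover $Y$ by finitely many of the sets $Q$, and intersect the corresponding sets $O$. Then cover $X$ by finitely many of these intersections. This gives a finite open cover $\mathcal O$ of $X$, a finite family $\mathcal V$ of non-empty open subsets of $\Omega$, and sets $V(y,O)\in\mathcal V$ such that
$$\bigl(V(y,O)\times\{y\}\times O\bigr)\cap W=\emptyset\qquad(y\in Y,\ O\in\mathcal O).\tag{2}$$

Take $d_1,\dots,d_n$ from Lemma 3.1. Fix $x_0\in X$ and choose $O_i\in\mathcal O$ containing $d_ix_0$. Then
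$$U=\{x\in X:d_ix\in O_i\text{ for all }i\}$$
is open and non-empty. Apply Lemma 3.1 with $V_{i,s}=V(d_isy_0,O_i)$ to obtain $\omega$.

By hypothesis, $(\omega,y_0,x)\in W$ for some $x$. By minimality, $sx\in U$ for some $s$. For this $s$, there is $i$ with $d_is\,\omega\in V_{i,s}$. The point $d_is(\omega,y_0,x)$ of $W$ then lies in
$$V(d_isy_0,O_i)\times\{d_isy_0\}\times O_i,$$
contradicting (2). ∎

**Proof of Theorem D.** For a finite set $F$ of indices, let $W_F$ be the projection of $W$ to $\Omega\times\prod_{j\in F}X_j$. Put
$$Z_F=\Bigl\{z\in\prod_jX_j:\ \Omega\times\{z|_F\}\subset W_F\Bigr\}.$$
These sets are closed and decrease as $F$ grows. The set $Z_\emptyset$ is non-empty by hypothesis. By Lemma 3.2 and induction on $|F|$, every $Z_F$ is non-empty. Compactness gives a point $z$ in all of them. Since $W$ is closed, $\Omega\times\{z\}\subset W$. ∎

**Proof of Theorem A.** Let $\kappa=|S|$, let $\Lambda$ be a discrete set of size $\kappa$, and take $A=\beta\Lambda$. Then $|A|=2^{2^\kappa}$.

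There are $\kappa$ functions $\pi:E_\pi\to\Lambda$ with finite domain $E_\pi\subset S$. By (1) and a recursion of length $\kappa$, choose elements $s_\pi$ with the sets $E_\pi s_\pi$ pairwise disjoint. Choose $\omega_0\in\Omega=A^S$ with $\omega_0(ts_\pi)=\pi(t)$ for all $\pi$ and all $t\in E_\pi$. Then $S\omega_0$ is dense in $\Omega$.

Consequently, the closed invariant set
$$W=\{(p\omega_0,(pq)_{q\in K}):p\in\beta S\}\subset\Omega\times\prod_{q\in K}\beta S\,q$$
projects onto $\Omega$. By Theorem D, it contains $\Omega\times\{(z_q)_{q\in K}\}$ for some $(z_q)$. Write $\bar a\in\Omega$ for the constant function with value $a$. For each $a\in A$ we obtain $p_a\in\beta S$ with
$$p_a\omega_0=\bar a,\qquad p_aq=z_q\quad(q\in K).$$

Fix $a_0\in A$. The left ideal $Kp_{a_0}$ contains an idempotent $v=rp_{a_0}$, where $r\in K$. Replacing $r$ by $vr$, we may assume that $vr=r$. Put $x_a=rp_a\in K$. Then
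$$x_aq=rz_q=vq\qquad(a\in A,\ q\in K).$$
In particular, $x_ax_a=vx_a=x_a$.

Since $\bar a$ is a fixed point, every element of $\beta S\,x_a$ sends $\omega_0$ to $\bar a$. The minimal left ideals $\beta S\,x_a$ are therefore pairwise disjoint, and $I=\{x_a:a\in A\}$ is as required.

Finally, put
$$N=\{f\in\ell^1(K):f*\delta_q=0\text{ for all }q\in K\}.\tag{3}$$
This is a left ideal of $\ell^1(\beta S)$, and $N*N=0$. By (F3), it lies in the radical of each of the three algebras in the theorem. It contains $\delta_x-\delta_y$ for all $x,y\in I$. ∎

The same argument shows that the algebraic semigroup algebras $\mathbb C[\beta S]$ and $\mathbb C[S^*]$ are not semisimple.

## 4. Proof of Theorem B

Let $G$ be a countably infinite group with identity $1$. Let $S\subset G$ be a subsemigroup that is *thick*: every finite $F\subset G$ has a translate $Fa\subset S$. We prove Theorem B for every such $S$. This covers both stated cases, because a cancellative abelian semigroup is thick in its group of quotients.

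Identify $\beta S$ with $\overline S\subset\beta G$. By thickness and compactness, some $p\in\beta G$ satisfies $Gp\subset\overline S$, and hence $\beta G\,p\subset\overline S$. So $\overline S$ contains a minimal left ideal $L_0$ of $\beta G$. By (F1),
$$K=K(\beta S)=\overline S\cap K(\beta G).$$
For $p\in K$ we have $\beta G\,p=L_0p\subset K$. Thus $K$ is a union of minimal left ideals of $\beta G$.

Fix finite symmetric sets $1\in F_1\subset F_2\subset\cdots$ with union $G$.

### 4.1. Left multiplication separates points of a minimal left ideal

**Proposition 4.1.** *Let $L$ be a minimal left ideal of $\beta G$, and let $C\subset L$ be finite. There is $p\in K$ such that $z\mapsto pz$ is injective on $C$.*

*Proof.* Choose $u\in K$ maximizing $|uC|$. Any two elements of a minimal left ideal are left multiples of each other, so $|pC|$ is constant for $p\in\beta G\,u$. We may therefore assume that $u$ is idempotent.

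Suppose that $ux=uy$ for distinct $x,y\in C$. We shall find $p\in K$ with $|pC|>|uC|$. Choose a continuous function $\phi_0:L\to\mathbb R$ that is injective on $uC$.

*Step 1: slowly varying functions.* For $n\ge1$ we construct $h_n\in S$ and continuous functions $\phi_n:L\to\mathbb R$. Writing
$$c_n(g,z)=\sum_{m=1}^n\bigl(\phi_m(gz)-\phi_m(z)\bigr),$$
we require:

- **(a)** $|\phi_m(gh_nz)-\phi_m(guz)|<1/n$ for $0\le m<n$, $g\in F_n$ and $z\in C$.
- **(b)** $|\phi_n(gz)-\phi_n(z)|\le2^{-n}$ for $z\in L$ and $g\in F_n\cup\{h_1,\dots,h_{n-1}\}$.
- **(c)** $c_n(h_n,x)-c_n(h_n,y)\equiv n/2\pmod 1$.

At stage $n$, put $E=F_n\cup\{h_m^{\pm1}:m<n\}$ and $R=2^n$. For $u$-almost all $h$, we have $h\in S$ and (a) holds with $h_n=h$. We claim that also, for $u$-almost all $h$,
$$E^Rhx\cap\{x,y,hy\}=\emptyset.\tag{4}$$
Fix $g\in E^R$. By freeness, $ghx\in\{x,y\}$ for at most two $h$, and $u$ is non-principal. If $g=1$, the equation $ghx=hy$ never holds. If $g\ne1$ and it held for $u$-almost all $h$, then $gux=uy=ux$, contradicting freeness. This proves the claim.

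Choose $h_n$ with all these properties. By (4), $h_nx$ has a clopen neighbourhood $V\subset L$ such that $E^RV$ misses $\{x,y,h_ny\}$. Put
$$\rho=\frac1R\sum_{k=0}^{R-1}\mathbf 1_{E^kV}.$$
This function is continuous, equals $1$ at $h_nx$, and vanishes at $x$, $y$ and $h_ny$. For $g\in E$, the inclusions $g^{\pm1}E^kV\subset E^{k+1}V$ give $|\rho(gz)-\rho(z)|\le1/R$.

Thus $\phi_n=t\rho$ satisfies (b) for every $t\in[0,1)$. It contributes exactly $t$ to the left side of (c), so we can choose $t$ to satisfy (c).

*Step 2: a circle-valued function.* By (b), for each $g$ the functions $c_n(g,\cdot)$ converge uniformly to a continuous function $c(g,\cdot)$. Moreover,
$$c(gh,z)=c(g,hz)+c(h,z),\qquad |c(h_n,z)-c_n(h_n,z)|\le2^{-n}.$$
Hence $g(z,t)=(gz,t+c(g,z))$ defines an action of $G$ on $L\times\mathbb T$, where $\mathbb T=\mathbb R/\mathbb Z$.

Extend this action to $\beta G$, and fix an idempotent $v\in L$. For $z\in L$ we have $zv=z$, so $z\cdot(v,0)=(z,\psi(z))$ for a continuous function $\psi:L\to\mathbb T$. It satisfies
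$$\psi(gz)=\psi(z)+c(g,z)\quad\text{in }\mathbb T.\tag{5}$$
By (c) and (5),
$$\psi(h_nx)-\psi(h_ny)-n/2\longrightarrow\psi(x)-\psi(y).$$
So, along either the even or the odd integers, $\psi(h_nx)-\psi(h_ny)$ tends to some $\tau\ne0$. Let $r\in\overline S$ be a cluster point of that subsequence of $(h_n)$. Then $\psi(rx)-\psi(ry)=\tau$.

*Step 3: separation.* By (a),
$$\phi_m(grz)=\phi_m(guz)\qquad(m\ge0,\ g\in G,\ z\in C).\tag{6}$$
Since $ux=uy$, it follows that $c(g,rx)=c(g,ry)$ for every $g$. By (5),
$$\psi(grx)-\psi(gry)=\tau\qquad(g\in G).\tag{7}$$
Put $p=ur\in K$, and let $g\to u$ in (6) and (7). Since $u^2=u$, we get
$$\phi_0(pz)=\phi_0(uz)\quad(z\in C),\qquad \psi(px)-\psi(py)=\tau\ne0.$$
So $p$ separates every pair in $C$ that $u$ separates, and it also separates $x$ from $y$. This contradicts the choice of $u$. ∎

### 4.2. The radical is supported on the smallest ideal

Let $\Delta$ be the subgroup of $G$ consisting of the elements with finite conjugacy class. Let $G$ act by conjugation on its one-point compactification $G\cup\{\infty\}$, and write $\alpha_p$ for the extended action of $p\in\beta G$. Thus $\alpha_{pq}=\alpha_p\alpha_q$.

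On each finite conjugacy class, $\alpha_p$ agrees with conjugation by $p$-almost every element of $G$. Hence $\alpha_p$ permutes $\Delta$, and
$$pd=\alpha_p(d)\,p\qquad(p\in\beta G,\ d\in\Delta).\tag{8}$$

**Lemma 4.2.** *Let $q\in K(\beta G)$, let $h\in G\setminus\Delta$, and let $F\subset G$ be finite. Then $aha^{-1}\notin F$ for $q$-almost all $a$.*

*Proof.* Otherwise $\alpha_q(h)$ is a conjugate of $h$. Its orbit is infinite, so its orbit closure contains the fixed point $\infty$. This is impossible, because $\alpha_q(h)$ lies in the minimal system $\{\alpha_p(h):p\in\beta G\,q\}$. ∎

**Lemma 4.3.** *Let $C\subset\beta G\setminus K(\beta G)$ be countable, and let $x\in C$. There is $u\in\beta G$ with $Gu\subset\overline S$ such that $w=ux$ has the following properties.*

1. *$w$ commutes with every element of $\Delta$.*
2. *$w$ is right cancellable: $pw=p'w$ implies $p=p'$ for $p,p'\in\beta G$.*
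3. *If $y\in C$ and $\beta G\,w\cap\beta G\,uy\ne\emptyset$, then $y\in\Delta x$.*

*Proof.* The left ideal $L_0x$ contains an idempotent $qx$ with $q\in L_0$. On $\Delta$, the map $\alpha_q\alpha_x$ is an idempotent permutation, so it is the identity.

Write $C$ as an increasing union of finite sets $C_n$ containing $x$. Recursively choose $a_n\in G$ and clopen sets $V_n\subset\beta G$ such that:

- **(i)** $F_na_n\subset S$.
- **(ii)** For $h\in F_n$, we have $a_nha_n^{-1}=\alpha_q(h)$ if $h\in\Delta$, and $a_nha_n^{-1}\notin F_n^2$ otherwise.
- **(iii)** $F_na_nC_m\cap V_m=\emptyset$ for $m<n$.
- **(iv)** $F_na_nC_n\subset V_n$ and $V_n\cap L_0C_n=\emptyset$.

Conditions (i)–(iii) hold for $q$-almost every choice of $a_n$. For (i), use $Gq\subset\overline S$. For (ii), use Lemma 4.2. For (iii), note that $F_nqC_m\subset L_0C_m$ misses the clopen set $V_m$. The set $V_n$ then exists because $L_0C_n$ is a closed subset of $K(\beta G)$, whereas the finite set $F_na_nC_n$ misses $K(\beta G)$.

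Let $u$ be a cluster point of $(a_n)$. By (i), $Gu\subset\overline S$. By (ii), $\alpha_u=\alpha_q$ on $\Delta$. Hence $\alpha_w$ is the identity on $\Delta$, and (8) gives property 1.

Fix $y\in C$ and $k$ with $y\in C_k$. For $n\ge k$, the finite sets $D_n=F_na_n\{x,y\}$ lie in the pairwise disjoint clopen sets $V_n\setminus\bigcup_{k\le m<n}V_m$. So the points of $D=\bigcup_{n\ge k}D_n$ have pairwise disjoint clopen neighbourhoods. These correspond to pairwise disjoint subsets of $G$. Taking unions of those subsets shows that *disjoint subsets of $D$ have disjoint closures*.

For $B\subset G$, $z\in\{x,y\}$ and $l\ge k$, put
$$D(B,z,l)=\bigcup_{n\ge l}(B\cap F_n)a_nz.$$
The closure of this set contains $guz$ for all $g\in B$. It therefore contains $puz$ whenever $B\in p$.

If $p\ne p'$, choose disjoint sets $B\in p$ and $B'\in p'$. By freeness and the disjointness of the $D_n$, the sets $D(B,x,k)$ and $D(B',x,k)$ are disjoint. Hence $pux\ne p'ux$, which is property 2.

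If $pux=p'uy$, then $D(G,x,l)$ meets $D(G,y,l)$ for every $l\geq k$. So $F_na_nx$ meets $F_na_ny$ for infinitely many $n$. By freeness, $y=hx$ for a unique $h\in G$, and $a_nha_n^{-1}\in F_n^2$ for infinitely many $n$. By (ii), $h\in\Delta$. This is property 3. ∎

**Proposition 4.4.** *Every $f\in J(\ell^1(\beta S))$ is supported on $K$.*

*Proof.* Suppose that $C=\operatorname{supp}f\setminus K$ contains a point $x$. Take $u$ and $w=ux$ from Lemma 4.3. Let $f_0$ be the restriction of $f$ to $\Delta x$. By (8),
$$\delta_u*f_0=\varphi*\delta_w$$
for a non-zero $\varphi\in\ell^1(\Delta)$. Since $Gu\subset\overline S$, we have $\tilde\varphi*\delta_u\in\ell^1(\beta S)$. Hence $b=\tilde\varphi*\delta_u*f$ lies in the radical.

Expand $b^{*n}$ as an absolutely convergent sum of multiples of point masses at products
$$z=(d_1uy_1)\cdots(d_nuy_n),\qquad d_i\in\Delta,\quad y_i\in\operatorname{supp}f.$$
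We claim that $z\in\Delta w^n$ if and only if every $y_i$ lies in $\Delta x$. The "if" direction follows from (8) and property 1.

Conversely, let $z\in\Delta w^n$. Then $z$ is right cancellable. It follows that $z\notin K(\beta G)$, since an element $z$ of a minimal left ideal $L$ lies in $Lz$, while $1\notin L$. So every $y_i$ lies in $C$.

By property 3, $y_n\in\Delta x$, and hence $d_nuy_n\in\Delta w$. If $n>1$, cancelling $w$ and using property 1 shows that the product of the first $n-1$ factors lies in $\Delta w^{n-1}$. The claim follows by induction.

Therefore the restriction of $b^{*n}$ to $\Delta w^n$ is
$$(\tilde\varphi*\varphi*\delta_w)^{*n}=(\tilde\varphi*\varphi)^{*n}*\delta_{w^n}.$$
By freeness, $\|b^{*n}\|\ge\|(\tilde\varphi*\varphi)^{*n}\|$. By (F4), $b$ is not quasinilpotent, a contradiction. ∎

### 4.3. Conclusion

**Proof of Theorem B.** We have seen that the ideal $N$ in (3) has square zero and lies in the radical.

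Conversely, let $f$ be in the radical. By Proposition 4.4, $f\in\ell^1(K)$. Suppose that $h=f*\delta_q\ne0$ for some $q\in K$. Then $h$ is supported on the minimal left ideal $\beta G\,q$. Choose a finite subset $C$ of that ideal carrying more than half the norm of $h$, and take $p\in K$ from Proposition 4.1. Then
$$\|\delta_p*h\|\ge\|h|_C\|-\|h-h|_C\|>0.$$
Thus $\varphi=\delta_p*f*\delta_q$ is a non-zero element of the radical, supported on the group $p\,\beta S\,q$. Form $\tilde\varphi$ in that group. Then $\tilde\varphi*\varphi$ is also in the radical, which contradicts (F4). Hence $f\in N$. ∎

**Remark 4.5.** The indicator $\mathbf 1_B$ of a set $B\subset S$ is *uniformly recurrent* if it lies in a minimal subsystem of $\{0,1\}^S$. This holds exactly when $\mathbf 1_B=q\mathbf 1_D$ for some $q\in K$ and $D\subset S$. In that case $B\in x$ if and only if $D\in xq$, so
$$\sum_{x\ni B}f(x)=\sum_{z\ni D}(f*\delta_q)(z).$$
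An element of $\ell^1(\beta S)$ whose sum over every clopen set vanishes is zero. This gives the combinatorial form of Theorem B stated in the introduction.

## 5. Proof of Theorem C

For $\mu\in\ell^1(S)^{**}=\ell^\infty(S)^*=M(\beta S)$, write $\mu_s$ for evaluation in the variable $s$. The Arens products are
$$\langle\mu\Box\sigma,\xi\rangle=\mu_s\bigl(\sigma_t(\xi(st))\bigr),\qquad
\langle\mu\Diamond\sigma,\xi\rangle=\sigma_t\bigl(\mu_s(\xi(st))\bigr).$$

**Part 1.** The set $P$ of probability measures on $\beta S$ is weak\* compact and convex. Under $\Box$ it is a right topological semigroup. Let $\mathcal L$ be a minimal left ideal of $P$, and fix $\nu\in\mathcal L$. Then $\mathcal L=P\Box\nu$ is compact and convex.

For $\lambda\in\mathcal L$, the continuous affine map $\sigma\mapsto\sigma\Box\lambda$ of $\mathcal L$ into itself has a fixed point, by the Markov–Kakutani theorem. Its fixed points form a left ideal of $P$, so it fixes all of $\mathcal L$. In particular, $\nu\Box\lambda=\nu$.

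Taking $\lambda=\sigma\Box\nu$ with $\sigma\in P$, and extending by linearity, we obtain
$$\nu\Box\sigma\Box\nu=\langle\sigma,\mathbf 1\rangle\,\nu\qquad(\sigma\in M(\beta S)).\tag{9}$$
The functional $\sigma\mapsto\langle\sigma,\mathbf 1\rangle$ is multiplicative. Hence
$$\mathcal R=\{\nu\Box\sigma:\langle\sigma,\mathbf 1\rangle=0\}$$
is a right ideal. By (9), $\mathcal R\Box\mathcal R=0$, so $\mathcal R$ lies in the radical.

For $x\in\beta S$, the measure $\nu\Box\delta_x$ is the image of $\nu$ under $p\mapsto px$. It is therefore a probability measure carried by $\beta S\,x$. As $x$ ranges over the set $I$ of Theorem A, these closed left ideals are pairwise disjoint. Fix $x_0\in I$. The elements
$$\nu\Box(\delta_x-\delta_{x_0}),\qquad x\in I\setminus\{x_0\},$$
are then linearly independent members of $\mathcal R$.

This proves part 1 for $\Box$. The algebra $(\ell^1(S)^{**},\Diamond)$ is the opposite of $(\ell^1(S^{\mathrm{op}})^{**},\Box)$, so the result also holds for $\Diamond$.

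**Part 2.** If $G$ is finite, then $L^1(G)^{**}=\mathbb C[G]$ is semisimple. If $G$ is infinite and discrete, part 1 applies. If $G$ is not discrete, Granirer [G] proved that the radical of $L^1(G)^{**}$ is not even norm separable.

**Part 3.** Let $\pi:G\to H$ be a homomorphism onto a countably infinite ICC group. Write $H$ as an increasing union of finite symmetric sets $F_k$ containing $1$.

Recursively choose $w_k\in H$ such that:

- the map $(g,h)\mapsto gw_kh$ is injective on $F_k\times F_k$;
- the set $D_k=F_kw_kF_k$ misses $F_k\cup D_1\cup\dots\cup D_{k-1}$.

The first condition holds if $w_khw_k^{-1}\notin F_k^2$ for all $h\in F_k^2\setminus\{1\}$. By Lemma 4.2, this is true for $q$-almost all $w_k$, where $q\in K(\beta H)$. The second condition excludes only finitely many $w_k$. So the choice is possible.

Define $\zeta:H\to\{-1,1\}$ to be $1$ outside $\bigcup_kD_k$, and set
$$\zeta(gw_kh)=(-1)^k\zeta(h)\qquad(g,h\in F_k).$$
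This is a valid recursion on $k$, because $F_k$ misses $D_l$ for every $l\ge k$.

Put $\xi=\zeta\circ\pi$, and choose $a_k\in G$ with $\pi(a_k)=w_k$. Let $x,y\in\beta G$ be cluster points of $(a_{2k})$ and $(a_{2k+1})$, respectively. For all $g,t\in G$,
$$\lim_{a\to x}\xi(gat)=\xi(t),\qquad\lim_{a\to y}\xi(gat)=-\xi(t).$$

Take $\nu$ as in part 1, and put $\mu=\nu\Box(\delta_x-\delta_y)$. Then $\mu\in\mathcal R\subset J(\ell^1(G)^{**},\Box)$. On the other hand, the last display gives $\mu_s(\xi(st))=2\xi(t)$ for every $t$. Hence
$$\langle\mu\Diamond\sigma,\xi\rangle=2\langle\sigma,\xi\rangle\qquad(\sigma\in\ell^1(G)^{**}).$$
Starting from $\sigma=\delta_1$, we obtain $\langle\mu^{\Diamond n},\xi\rangle=2^n\xi(1)=2^n$ for all $n$. So $\mu$ is not quasinilpotent for $\Diamond$, and $\mu\notin J(\ell^1(G)^{**},\Diamond)$. ∎

## 6. Remaining questions

We do not know whether the radical in Theorem B is the closed linear span of the differences $\delta_x-\delta_y$ that it contains. Theorem C gives a large part of the radical of $\ell^1(G)^{**}$, but does not describe all of it.
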